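\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ATIME}{\mathsf{ATIME}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\sync}{\mathsf{sync}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\word}{\mathsf{word}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\hook}[1]{\stackrel{#1}{\longmapsto}}

\begin{document}

\title[The first-order theory of ground tree rewrite graphs]{Short Proofs for the Complexity of the First-Order Theory of Ground Tree Rewrite Graphs}
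\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"oller and Lohrey showed that first-order sentences can be evaluated in ground tree rewrite graphs in $\ATIME(2^{2^{\poly(n)}},O(n))$, even when the rewrite system is part of the input, and that the theory of one fixed such graph is hard for $\ATIME(2^{2^{\poly(n)}},\poly(n))$ under logspace reductions. We give short proofs of both bounds. For the upper bound, we show by exchanging two spheres and pruning a tree that every quantifier can be restricted to trees of doubly exponential size. For the lower bound, we show that three rewrite rules suffice to interpret second-order logic over a set of doubly exponential size.
\end{abstract}

\maketitle

\section{Introduction}

A ground tree rewrite system is a finite list of rules, each of which allows one fixed tree to be replaced by another wherever it occurs as a subtree. Its graph has the finite trees as vertices and the single rewrite steps as edges. These graphs extend pushdown graphs and serve as models of recursive programs with threads \cite{Loding}. Dauchet and Tison \cite{DT} proved with tree automata that their first-order theories are decidable. That algorithm is non-elementary, and the exact complexity was found by G\"oller and Lohrey \cite{GL}:
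\begin{itemize}
\item Given a ground tree rewrite system and a first-order sentence, of total length $n$, one can decide in $\ATIME(2^{2^{\poly(n)}},O(n))$ whether the sentence holds in the graph of the system.
\item For some fixed system, this problem is complete for $\ATIME(2^{2^{\poly(n)}},\poly(n))$ under logspace reductions.
\end{itemize}
We give new and simpler proofs of both statements. Apart from standard properties of alternating machines, we use only two textbook results: the Ehrenfeucht--Fra\"iss\'e theorem for the upper bound, and Fagin's theorem for the lower bound.

For the upper bound we keep the starting point of \cite{GL}. A short sequence of rewrite steps cannot reach a node whose subtree is large. Hence the surroundings of a tree in the graph depend only on the list of its maximal small subtrees, which we call its \emph{fringe}. In \cite{GL}, trees are then replaced by such lists. This makes it necessary to determine which lists come from trees, and to build from one list many trees that lie far apart. The resulting structure is converted in several steps into a word rewrite graph, whose theory is analysed with a second game.

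Our argument stays in the original graph and has two parts. First, a tree at distance at most $\rho$ from $t$ differs from $t$ in at most $\rho$ entries of the fringe, so a game with $q$ rounds near $t$ touches at most $q\rho$ entries. Consequently, two distant trees can be exchanged if their fringes agree when counted up to the threshold $q\rho+1$. Second, every huge tree has a small piece that can be cut out without changing these counts. By cutting repeatedly, we bring a huge witness down to a size that is far below its original size and still far above the sizes of the parameters. The sizes alone then guarantee the distances that the exchange requires. The resulting algorithm just guesses trees of doubly exponential size. It needs no auxiliary structure and no case distinction on the ranks in the alphabet.

For the lower bound, \cite{GL} encodes tilings by trees of a prescribed shape, with formulas that check this shape and do binary arithmetic on coordinates. We let \emph{every} tree stand for a relation on binary words of length $2^k$, namely the one given by the labels of the paths that leave it. Every relation arises in this way, so the shape of the tree need not be checked. First-order quantifiers over trees thus simulate second-order quantifiers over $2^{2^k}$ elements, and no arithmetic is needed, since an order can be guessed.

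The paper \cite{GL} also sketches a separate non-elementary lower bound for graphs with an additional regular predicate. We do not treat that result.

\section{Related work}

\subsection{Ground tree rewrite graphs}
The closest work is \cite{GL}, and we know of no other proof of its upper bound. The cut of a tree at its large nodes and the resulting description of spheres (Lemma~\ref{lem:product}, proved again below) come from there. Counting up to a threshold also occurs there, for convolutions of words and with a doubly exponential threshold. The lower bound in \cite{GL}, which builds on \cite{GoLin}, already marks a leaf and then consumes a tree in exponentially many steps. We use this device in a simpler form.

\subsection{Small witnesses and locality}
Deciding a theory by restricting its quantifiers to small elements is the method of Ferrante and Rackoff \cite{FR}. Kartzow \cite{Kar} formulates it for games on two copies of one structure, which is our setting. Lemma~\ref{lem:exchange} is a locality argument in the tradition of Hanf and Gaifman \cite{Gai}, and halving a distance in each round is the usual technique for such arguments \cite{Lib}. Kuske and Lohrey \cite{KL} applied locality to one-step rewriting in trace monoids. Recent general locality theorems also control the rank of the local formulas \cite{DrT,GS}; we do not need them. As pointed out in \cite{GL}, Gaifman normal forms can be non-elementarily large \cite{DGKS}. This does not affect us, because we use locality only to compare two trees and never rewrite the formula.

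\subsection{Lower bounds by interpretation}
Compton and Henson \cite{CH} derive lower bounds by interpreting second-order theories of large finite structures, and \cite{GL} remarks that their method gives another route to hardness. Section~\ref{sec:lower} follows this general plan with an interpretation of its own. The short formulas for long paths used there go back to Fischer and Rabin \cite{FiRa}.

\section{Preliminaries}

We write $[i,j]$ for the set of integers $i,i+1,\dots,j$.

\subsection{Complexity theory}
A problem is in $\ATIME(t(n),a(n))$ if it is decided by an alternating Turing machine \cite{CKS} whose computations on inputs of length $n$ all take at most $t(n)$ steps and switch at most $a(n)$ times between existential and universal states.

\subsection{Labelled graphs}
A \emph{labelled graph} $\G$ consists of a set of vertices and an edge relation $\trans{a}$ for each $a$ in a finite set $\Sigma$ of actions. Loops are allowed. For $w\in\Sigma^*$, we write $u\trans{w}v$ if some directed path from $u$ to $v$ has label $w$. The distance $d(u,v)\in\N\cup\{\infty\}$ is measured with directions and labels ignored. The \emph{sphere} of radius $\rho$ around $u$ is $S_\rho(u)=\{v\mid d(u,v)\le\rho\}$. A \emph{partial isomorphism} of $\G$ is an isomorphism between two induced subgraphs.

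\subsection{First-order and second-order logic}
First-order formulas are built from atoms $x=y$ and $a(x,y)$, the latter meaning $x\trans{a}y$, with $\neg,\wedge,\vee,\exists,\forall$. The \emph{quantifier rank} is the nesting depth of the quantifiers. Second-order formulas may also quantify over relations of any positive arity.

In the \emph{$q$-round game} on tuples $\bar u,\bar v$ of vertices of $\G$, the pairs $(u_i,v_i)$ are given at the start. Each round adds a pair: Spoiler chooses its left or its right component, and Duplicator chooses the other one. Duplicator wins if all pairs together form a partial isomorphism. Both of the following results can be found in \cite{Lib}.

\begin{thm}[Ehrenfeucht, Fra\"iss\'e]\label{thm:EF}
If Duplicator has a winning strategy in the $q$-round game on $\bar u,\bar v$, then $\bar u$ and $\bar v$ satisfy the same first-order formulas of quantifier rank at most $q$.
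\end{thm}

\begin{thm}[Fagin \cite{Fag}]\label{thm:Fagin}
If an isomorphism-closed class of finite structures over a finite relational signature is in $\mathsf{NP}$, then it is the class of finite models of an existential second-order sentence.
\end{thm}

\subsection{Trees}
Let $A$ be a finite ranked alphabet with at least one constant. A \emph{tree} is a ground term over $A$, and its \emph{size} $|t|$ is its number of nodes. The subtree of $t$ at node $x$ is $t^{\downarrow x}$, and $t[x/s]$ is the result of replacing it by $s$. A \emph{context} $C$ is a tree in which some leaves are holes $\square$, and $C[u_1,\dots,u_k]$ is obtained by filling the holes from left to right. There are at most $|A|^m$ trees of size at most $m$, since the preorder label sequences of trees form a prefix code.

\subsection{Ground tree rewrite graphs}
A \emph{ground tree rewrite system} (GTRS) $\R=(A,\Sigma,R)$ has a finite set $R$ of rules $s\hook{a}s'$, where $s,s'$ are trees and $a\in\Sigma$. The vertices of the labelled graph $\G(\R)$ are all trees over $A$. It has an edge $t\trans{a}t[x/s']$ whenever $s\hook{a}s'$ is a rule and $t^{\downarrow x}=s$. If all trees in the rules have size at most $r\ge1$, then
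\begin{equation}\label{eq:size}
\bigl|\,|t|-|t'|\,\bigr|\le r\cdot d(t,t')
\end{equation}
for all trees $t,t'$. The \emph{uniform first-order theory} of ground tree rewrite graphs consists of the pairs $(\R,\varphi)$ such that $\varphi$ is a first-order sentence with $\G(\R)\models\varphi$.

\section{An $\ATIME(2^{2^{\poly(n)}},O(n))$ upper bound}\label{sec:upper}

The goal of this section is the following theorem of \cite{GL}.

\begin{thm}\label{thm:upper}
The uniform first-order theory of ground tree rewrite graphs is in $\ATIME(2^{2^{O(n)}},O(n))$, and hence in $\ATIME(2^{2^{\poly(n)}},O(n))$.
\end{thm}

Fix a GTRS $\R=(A,\Sigma,R)$ with graph $\G=\G(\R)$, and a number $q\in\N$. Let $r\ge1$ bound the sizes of the trees in the rules, and let $p\ge1$ bound the ranks in $A$. Put
\begin{equation}\label{eq:const}
\rho=2^q,\qquad m=r(\rho+1),\qquad \tau=q\rho+1,\qquad c=1+p(pm+1),\qquad N=2c\tau|A|^m.
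\end{equation}
Here $\rho$ will be the radius of our spheres, $m$ the size of a small tree, $\tau$ the counting threshold, and $c$ the number of nodes that one cut may remove. We derive Theorem~\ref{thm:upper} from a bound on witnesses.

\begin{thm}\label{thm:witness}
Let $\psi(\bar x,y)$ have quantifier rank at most $q$, let $b\in\N$, and let $\bar z$ be a (possibly empty) tuple of trees of size at most $b$. If $\G\models\psi(\bar z,t)$ for some tree $t$, then this holds for some tree $t$ with $|t|\le b+3N$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $(\R,\varphi)$ be an input of length $n$. Bring $\varphi$ into prenex form $Q_1x_1\cdots Q_qx_q\,\theta$ with $q\le n$. The least admissible $r$ and $p$ give $m,\tau,c\le2^{O(n)}$, so $N\le2^{2^{O(n)}}$.

Suppose that $x_1,\dots,x_{i-1}$ have been given values of size at most $3N(i-1)$. By Theorem~\ref{thm:witness}, applied to the formula following $Q_ix_i$ or to its negation, we may restrict $x_i$ to trees of size at most $3Ni$. By induction, all quantifiers can be restricted in this way without changing the truth value of $\varphi$.

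An alternating machine therefore chooses trees $t_1,\dots,t_q$ with $|t_i|\le3Ni$, existentially or universally as $Q_i$ demands. It then evaluates $\theta(t_1,\dots,t_q)$, testing an edge by trying every rule at every node. This takes time polynomial in $N+n$ and at most $q$ alternations. \qed

\subsection{Proof of Theorem~\ref{thm:witness}}
Call a tree \emph{small} if its size is at most $m$, and \emph{large} otherwise. A node $x$ of $t$ is small or large if $t^{\downarrow x}$ is. Leaves are small, and ancestors of large nodes are large. So $t$ has a unique decomposition
\[
t=C[s_1,\dots,s_k]
\]
in which the nodes of $C$ other than holes are exactly the large nodes of $t$. We call $(s_1,\dots,s_k)$ the \emph{fringe} of $t$, and the roots of the $s_i$ the \emph{fringe nodes}. If $t$ is large, these are the small nodes with a large parent. Let $\occ_s(t)$ be the number of indices $i$ with $s_i=s$, and define
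\[
t\approx t'\quad\Longleftrightarrow\quad \min\{\occ_s(t),\tau\}=\min\{\occ_s(t'),\tau\}\ \text{ for every small tree } s.
\]
This is an equivalence relation.

\begin{exa}
If $m=2$, then $f(f(g(a),a),g(a))$ has the context $f(f(\square,\square),\square)$ and the fringe $(g(a),a,g(a))$.
\end{exa}

The first lemma says that near $t$ the entries of the fringe are rewritten independently and nothing else happens.

\begin{lem}\label{lem:product}
Let $t=C[s_1,\dots,s_k]$ be decomposed as above, and put $\|\bar u\|=\sum_i d(s_i,u_i)$ for a $k$-tuple $\bar u$ of trees. Then $S_\rho(t)=\{C[\bar u]\mid\|\bar u\|\le\rho\}$. For $C[\bar u]$ and $C[\bar v]$ in this sphere:
\begin{enumerate}
\item $d(t,C[\bar u])=\|\bar u\|$;
\item $C[\bar u]\trans{a}C[\bar v]$ if and only if there is an $i$ with $u_i\trans{a}v_i$ and $u_j=v_j$ for all $j\ne i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\|\bar u\|\le\rho$. By \eqref{eq:size}, at each large node of $t$ the tree $C[\bar u]$ has a subtree of size greater than $m-r\rho=r$. No side of a rule occurs at such a node. Thus every edge that enters or leaves $C[\bar u]$ rewrites inside a single $u_i$. By induction on $j\le\rho$, every tree at distance $j$ from $t$ therefore has the form $C[\bar u]$ with $\|\bar u\|\le j$. Conversely, rewriting the entries one after another shows $d(t,C[\bar u])\le\|\bar u\|$. As $C[\bar u]$ determines $\bar u$, all claims follow.
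\end{proof}

Next we show that equivalent trees can be exchanged if they are far from each other and from the parameters.

\begin{lem}\label{lem:exchange}
Let $t\approx t'$ and $d(t,t')>2\rho+1$, and let $\bar z$ be a tuple of trees outside $S_\rho(t)\cup S_\rho(t')$. Then $(\bar z,t)$ and $(\bar z,t')$ satisfy the same formulas of quantifier rank at most $q$.
\end{lem}

\begin{proof}
Let $t=C[s_1,\dots,s_k]$ and $t'=C'[s'_1,\dots,s'_{k'}]$ be the two decompositions. The spheres $S=S_\rho(t)$ and $S'=S_\rho(t')$ are disjoint, and no edge joins them. Put $\delta(u)=\min\{d(t,u),d(t',u)\}$. This is the distance to $t$ on $S$ and the distance to $t'$ on $S'$, and it changes by at most one along an edge. Duplicator will swap the two spheres near their centres and copy Spoiler's moves elsewhere.

\medskip\noindent\emph{Step 1: swaps.}
A \emph{matching} is a bijection $\pi\colon I\to I'$, where $I\subseteq[1,k]$ and $I'\subseteq[1,k']$, such that $s_i=s'_{\pi(i)}$ for all $i\in I$. Write $|\pi|=|I|$. We have
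\begin{equation}\label{eq:rest}
\{s_i\mid i\notin I\}=\{s'_j\mid j\notin I'\}\qquad\text{if }|\pi|<\tau.
\end{equation}
Indeed, a tree $s$ occupies the same number $e<\tau$ of matched positions in both fringes, and $t\approx t'$ shows that $\occ_s(t)>e$ if and only if $\occ_s(t')>e$.

Let $\sigma_\pi$ be the partial involution of $S\cup S'$ that swaps $C[\bar u]\in S$ and $C'[\bar u']\in S'$ whenever
\[
u_i=u'_{\pi(i)}\ \ (i\in I),\qquad u_i=s_i\ \ (i\notin I),\qquad u'_j=s'_j\ \ (j\notin I').
\]
By Lemma~\ref{lem:product}, $\sigma_\pi$ preserves $\delta$, and it is defined on exactly those trees of $S\cup S'$ that differ from the centre of their sphere only at matched positions. If $\pi'$ extends $\pi$, then $\sigma_{\pi'}$ extends $\sigma_\pi$. We need two further properties.
\begin{enumerate}
\item[(a)] If $|\pi|<\tau$, then $\sigma_\pi$ is a partial isomorphism of $\G$.
\item[(b)] If $|\pi|+\rho<\tau$ and $u\in S\cup S'$, then $\pi$ extends to a matching $\pi'$ such that $|\pi'|\le|\pi|+\rho$ and $\sigma_{\pi'}(u)$ is defined.
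\end{enumerate}
For (a), it suffices to show that the involution $\sigma_\pi$ maps $a$-edges to $a$-edges. An edge within its domain lies in one sphere, say $S$, and rewrites one position $i$ by Lemma~\ref{lem:product}. If $i\in I$, the same step is possible at position $\pi(i)$ of the images. If $i\notin I$, both endpoints have $s_i$ at position $i$, so the edge is a loop that comes from $s_i\trans{a}s_i$. By \eqref{eq:rest}, the image also has $s_i$ at an unmatched position, and so it has the same loop.

For (b), Lemma~\ref{lem:product} shows that $u$ differs from the centre of its sphere in at most $\rho$ positions. Use \eqref{eq:rest} to match those that are still unmatched, one at a time.

\medskip\noindent\emph{Step 2: the game.}
We play the $q$-round game on $(\bar z,t)$ and $(\bar z,t')$. When $j$ rounds remain, Duplicator maintains a matching $\pi$ with $|\pi|\le(q-j)\rho$ and an integer $\alpha\in[0,\rho-2^j]$ such that every pair $(u,v)$ so far is of one of two kinds:
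\begin{itemize}
\item \emph{inner}: $\delta(u)\le\alpha$ and $v=\sigma_\pi(u)$;
\item \emph{outer}: $\delta(u)>\alpha+2^j$ and $v=u$.
\end{itemize}
At the start take $\pi=\emptyset$ and $\alpha=0$. Then $(t,t')$ is inner and the pairs $(z_i,z_i)$ are outer.

Let $j\ge1$. Both kinds are symmetric in $u$ and $v$, so we may assume that Spoiler chooses a left component $u$. If $\delta(u)>\alpha+2^{j-1}$, Duplicator answers $u$ and keeps $\pi$ and $\alpha$. Otherwise $u\in S\cup S'$, and (b) applies because $|\pi|+\rho\le q\rho<\tau$. Duplicator answers $\sigma_{\pi'}(u)$, replaces $\pi$ by $\pi'$, and replaces $\alpha$ by $\alpha+2^{j-1}$. In both cases the invariant holds for $j-1$.

When $j=0$, we have $|\pi|<\tau$, so the inner pairs form a partial isomorphism by (a). The outer pairs form one trivially. Trees in inner pairs have $\delta\le\alpha$ and trees in outer pairs have $\delta\ge\alpha+2$, so a tree of the first kind is neither equal nor adjacent to one of the second. Hence Duplicator wins, and Theorem~\ref{thm:EF} applies.
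\end{proof}

The last lemma shrinks a huge tree by a small amount within its equivalence class.

\begin{lem}\label{lem:prune}
If $|t|>N$, then there is a tree $t'\approx t$ with $|t|-c\le|t'|<|t|$.
\end{lem}

\begin{proof}
Call a node of $t$ \emph{high} if it has a large child. The subtree at any other node has size at most $pm+1$. In particular the root is high. Ancestors of high nodes are high, so the high nodes form a rooted tree. The \emph{block} of a high node $x$ consists of $x$ and the subtrees at those children of $x$ that are not high. The blocks partition the nodes of $t$, and each has at most $c$ nodes. So there are more than $N/c=2\tau|A|^m$ high nodes. A finite rooted tree has fewer nodes with two or more children than it has leaves. Hence more than $\tau|A|^m$ high nodes have at most one high child.

For every small tree $s$, \emph{protect} $\min\{\occ_s(t),\tau\}$ fringe nodes with subtree $s$. At most $\tau|A|^m$ nodes are protected. So there is a high node $x$ that has at most one high child and whose block contains no protected node. Let $y$ be the high child of $x$ if there is one, and any large child of $x$ otherwise. Put
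\[
t'=t[x/t^{\downarrow y}].
\]
This deletes $x$ and the subtrees at its children other than $y$. All deleted nodes lie in the block of $x$, so $|t|-c\le|t'|<|t|$.

The proper ancestors of $x$ remain large, because their subtrees still contain $t^{\downarrow y}$. Every other surviving node keeps its subtree. Only the large node $y$ changes its parent. Therefore the fringe nodes of $t'$ are the surviving fringe nodes of $t$, with the same subtrees. They include all protected nodes, so $t'\approx t$.
\end{proof}

We can now prove Theorem~\ref{thm:witness}. Let $\G\models\psi(\bar z,t)$ with $|t|>b+3N$. Apply Lemma~\ref{lem:prune} repeatedly until the size is at most $b+2N$ for the first time. As $c\le N$, this gives a tree $t'\approx t$ with
\[
b+N<|t'|\le b+2N.
\]
The sizes of $t$ and $t'$ differ by more than $N$ from each other and from the size of each $z_i$. Since $N>2m>r(2\rho+1)$, all the corresponding distances exceed $2\rho+1$ by \eqref{eq:size}. Lemma~\ref{lem:exchange} yields $\G\models\psi(\bar z,t')$. \qed

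\section{An $\ATIME(2^{2^{\poly(n)}},\poly(n))$ lower bound}\label{sec:lower}

Let $\R_0$ be the GTRS with constants $\bot$ and $\#$, unary symbols $0$ and $1$, a binary symbol $f$, actions $\st,0,1$, and the three rules
\[
\bot\hook{\st}\#,\qquad 0(\#)\hook{0}\#,\qquad 1(\#)\hook{1}\#.
\]
The action $\st$ starts a reading head $\#$ at a leaf, and the actions $0$ and $1$ read and erase the symbol above a head. Put $\G_0=\G(\R_0)$.

\begin{thm}\label{thm:lower}
Every language in $\ATIME(2^{2^{\poly(n)}},\poly(n))$ is logspace reducible to the first-order theory of $\G_0$.
\end{thm}

The theorem follows by composing the reductions of Lemmas~\ref{lem:SO} and~\ref{lem:interpret}. They pass through second-order logic over the set
\[
D_k=\{0,1\}^{2^k},
\]
which has $2^{2^k}$ elements and carries no relation except equality.

\subsection{Second-order logic over large sets}
The first reduction is a routine consequence of Fagin's theorem.

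\begin{lem}\label{lem:SO}
Let $L\subseteq\{0,1\}^*$ be in $\ATIME(2^{2^{\poly(n)}},\poly(n))$. From a word $w$ one can compute in logspace a number $k$ in unary and a second-order sentence $\Phi$ such that $w\in L$ if and only if $D_k\models\Phi$.
\end{lem}

\begin{proof}
Let $M$ be a machine for $L$ with these bounds. We may assume that it starts in an existential state and that each non-halting configuration has two successors, numbered $0$ and $1$. Choose polynomials $h=h(n)$ and $k=k(n)$ with the following properties, where $K=2^{2^k}$: we have $n+h\le K$, and every computation on an input $w=w_1\cdots w_n$ has at most $K$ steps and fewer than $h$ alternations.

The alternations divide a computation into at most $h$ phases, of which the odd ones are existential and the even ones universal. Sets $Y_1,\dots,Y_h\subseteq[1,K]$ select a computation: step $j$ of phase $i$ goes to successor $1$ if and only if $j\in Y_i$. By the definition of alternating acceptance and induction on the phases,
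\begin{equation}\label{eq:phases}
w\in L\quad\Longleftrightarrow\quad\exists Y_1\,\forall Y_2\cdots Q_hY_h:\ \text{the selected computation accepts.}
\end{equation}

Encode $w$ and the sets $Y_i$ by the structure $([1,K],<,P_0,P_1,P)$, where $P_a=\{i\mid w_i=a\}$ and $P=\{(i,j)\mid j\in Y_i\}$. Given any finite structure of this signature, one can test in polynomial time whether it is isomorphic to such an encoding, for arbitrary $K,n,h$, and whether the selected computation accepts within $K$ steps. By Theorem~\ref{thm:Fagin}, this property is defined by a second-order sentence $\Psi$ that depends only on $M$. Let $\Psi'$ arise from $\Psi$ by replacing
\[
P_a(x)\ \text{ with }\bigvee_{i\,:\,w_i=a}x=z_i,\qquad\qquad P(x,y)\ \text{ with }\bigvee_{i\in[1,h]}\bigl(x=z_i\wedge Y_i(y)\bigr),
\]
where the $z_i$ and $Y_i$ are new variables. Let $\lambda$ be a first-order formula saying that $<$ is a linear order whose first elements are $z_1,\dots,z_{n+h}$, in this order. Put
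\[
\Phi=\exists{<}\ \exists z_1\cdots\exists z_{n+h}\,\bigl(\lambda\wedge\exists Y_1\,\forall Y_2\cdots Q_hY_h\,\Psi'\bigr).
\]
This sentence is computable in logspace. Any linear order identifies $D_k$ with $[1,K]$, so $D_k\models\Phi$ is equivalent to the right-hand side of \eqref{eq:phases}.
\end{proof}

\subsection{Interpreting second-order logic in $\G_0$}
We represent an element of $D_k$ by a unary tree, and a relation by a tree from which exactly its tuples can be read.

\begin{lem}\label{lem:interpret}
From $k$ in unary and a second-order sentence $\Phi$ one can compute in logspace a first-order sentence $\varphi$ such that $D_k\models\Phi$ if and only if $\G_0\models\varphi$.
\end{lem}

\begin{proof}
\emph{Step 1: elements.}
For a binary word $w=a_1\cdots a_\ell$ and $e\in\{\bot,\#\}$, put $\langle w\rangle_e=a_\ell(\cdots a_1(e)\cdots)$. For $a\in\{0,1\}$, the only $a$-predecessor of $\langle w\rangle_\#$ is $\langle aw\rangle_\#$. Hence
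\begin{equation}\label{eq:word}
t\trans{w}\#\quad\Longleftrightarrow\quad t=\langle w\rangle_\#.
\end{equation}
Let $\fin(x)$ say that $x$ has no outgoing edge and exactly one $\st$-predecessor. The tree $\#$ satisfies this formula, and no other tree does. Indeed, a tree that satisfies it has no leaf $\bot$ and exactly one leaf $\#$. So it has the form $\langle w\rangle_\#$, and $w$ is empty because there is no outgoing edge.

We next define formulas $\sync_i(x,x',y,y')$ which say that $x\trans{w}x'$ and $y\trans{w}y'$ for one and the same $w\in D_i$. Let $\sync_0$ be $\bigvee_{a\in\{0,1\}}(a(x,x')\wedge a(y,y'))$, and let $\sync_{i+1}$ be
\[
\exists x'',y''\ \forall\bar v\ \Bigl(\bigl(\bar v=(x,x'',y,y'')\ \vee\ \bar v=(x'',x',y'',y')\bigr)\rightarrow\sync_i(\bar v)\Bigr),
\]
where $\bar v$ is a tuple of four variables. As $\sync_i$ occurs only once here, $\sync_k$ is computable in logspace. Put
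\[
\rd(x,y,y')=\exists x'\,\bigl(\fin(x')\wedge\sync_k(x,x',y,y')\bigr),\qquad \word(x)=\exists y,y'\ \rd(x,y,y').
\]
By \eqref{eq:word}, $\rd(x,y,y')$ holds if and only if $x=\langle w\rangle_\#$ and $y\trans{w}y'$ for some $w\in D_k$. So $w\mapsto\langle w\rangle_\#$ is a bijection from $D_k$ onto the set defined by $\word$.

\medskip\noindent\emph{Step 2: relations.}
For every tree $t$ and every $j\ge1$ let
\[
\Rel_j(t)=\{(w_1,\dots,w_j)\in D_k^j\mid t\trans{\st w_1\cdots w_j}t'\text{ for some tree }t'\}.
\]
Every relation $X\subseteq D_k^j$ has this form. For $X=\emptyset$ take $t=\#$. Otherwise, join the trees $\langle w_1\cdots w_j\rangle_\bot$ for $(w_1,\dots,w_j)\in X$ into one tree $t$, using $f$ in any way. An $\st$-step from $t$ puts the only head $\#$ at the bottom of one of these unary trees. Steps labelled $0$ or $1$ can then read precisely the prefixes of its word. Hence $\Rel_j(t)=X$.

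\medskip\noindent\emph{Step 3: the translation.}
Relativize the first-order quantifiers of $\Phi$ to $\word$, and keep the equalities. Replace each quantifier over a relation $X$ by an unrestricted quantifier of the same kind over a new variable $y_X$. Replace each atom $X(x_1,\dots,x_j)$ by
\[
\exists y_0,\dots,y_j\ \Bigl(\st(y_X,y_0)\wedge\bigwedge_{i\in[1,j]}\rd(x_i,y_{i-1},y_i)\Bigr).
\]
For $x_i=\langle w_i\rangle_\#$, this says that $(w_1,\dots,w_j)\in\Rel_j(y_X)$. By Steps 1 and 2 and induction on formulas, the resulting sentence $\varphi$ holds in $\G_0$ if and only if $\Phi$ holds in $D_k$. The replacements can be carried out in logspace.
\end{proof}

This proves Theorem~\ref{thm:lower}. Together with Theorem~\ref{thm:upper} we obtain:

\begin{cor}
The first-order theory of $\G_0$ and the uniform first-order theory of ground tree rewrite graphs are both complete for $\ATIME(2^{2^{\poly(n)}},\poly(n))$ under logspace reductions.
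\end{cor}

\section{Open problems}

G\"oller and Lohrey ask whether the one-step rewrite graph of a semi-Thue system has an elementary first-order theory; decidability is known, see \cite{KL}. The game in Step~2 of Lemma~\ref{lem:exchange} makes no use of trees and works in any graph with suitable swaps. However, a word need not have any part that is out of reach of the rules, so Lemma~\ref{lem:product} has no direct counterpart. We do not know whether the argument can be adapted to that setting.

\end{document}
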